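\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\aver}[1]{\{#1\}}
\newcommand{\dg}[1]{\|#1\|_{\mathrm{DG}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\en}[1]{|#1|_{\mathrm e}}
\newcommand{\gn}[1]{|#1|_{\mathrm g}}
\newcommand{\fn}[1]{|#1|_{\mathrm f}}
\newcommand{\mT}{\mathcal T}
\newcommand{\mE}{\mathcal E}
\newcommand{\mS}{\mathcal S}
\newcommand{\mD}{\mathcal D}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mB}{\mathcal B}
\newcommand{\mN}{\mathcal N}
\newcommand{\Ti}{\mathcal T_{h,i}}

\title[Sharp preconditioning of the RDA method]{Sharp Condition Numbers and Uniform Multigrid for the Reconstructed Discontinuous Approximation of Elliptic Interface Problems}
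\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the piecewise constant preconditioner for the reconstructed discontinuous approximation of elliptic interface problems on unfitted meshes. Li, Liu, Yang and Zhao bounded the preconditioned condition number by $C\Lambda_m^4$, where $\Lambda_m$ measures the stability of their reconstruction of degree $m$. They solved the lowest-order system by a multigrid method with rate $1-1/O(J^3)$ on $J$ levels. We lower the exponent from four to two, and then determine the best possible dependence on the degree. For patches of size $H$ on a mesh of size $h$, a new reconstruction has condition number at most $C\exp(Cm^2h/H)$, and no reconstruction does better than $c\exp(cm^2h/H)$. We also prove that the W-cycle with natural injection, whose analysis was left open, converges uniformly with one Gauss--Seidel sweep before and after the coarse correction. For $H\simeq m^2h$ this gives a preconditioner of linear cost whose condition number is bounded independently of the mesh size, the number of levels, the coefficient contrast, the interface position and the polynomial degree.

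\medskip
\noindent\textbf{keywords}: Elliptic Interface Problem; Unfitted Mesh; Reconstructed Discontinuous Approximation; Degree Robustness; W-cycle.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion through a composite medium leads to an elliptic equation whose coefficient jumps across an interface. Unfitted finite element methods discretize such equations on a mesh that ignores the interface. In the approach of Hansbo and Hansbo \cite{HH}, each subdomain carries its own space, and the two spaces are coupled by Nitsche's method. A solver for the resulting system has to cope with fine meshes, small cuts, large contrasts and, for high-order schemes, large polynomial degrees.

Several solvers are available. Lehrenfeld and Reusken \cite{LR} and Gross and Reusken \cite{GR} proved that certain subspace splittings are stable uniformly in the mesh size and the cut. Geometric multigrid methods on unfitted hierarchies were designed and tested in \cite{LGR,BM}. For ghost penalty discretizations, a two-level analysis of Wichrowski extends to the W-cycle if the two-level rate is small enough; see the account in \cite{BM}.

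The reconstructed discontinuous approximation (RDA) \cite{LMSY,LY} offers another route. It has one unknown per element for every degree $m$. Hence its stiffness matrix $A_m$ can be preconditioned by the matrix $A_0$ of the piecewise constant scheme \cite{LLY,CGL}. For the interface problem, Li, Liu, Yang and Zhao proved that $\kappa(A_0^{-1}A_m)\le C\Lambda_m^4$ \cite[Theorem 4]{LLYZ}. Here $\Lambda_m$ is a stability constant of their reconstruction, $C$ depends on $m$ and on the penalty, and three assumptions are made on the mesh and the patches. They proposed two multigrid methods for $A_0$. For the first they obtained the rate $1-1/O(J^3)$ on $J$ levels \cite[Theorem 5]{LLYZ}, so the bound for the complete preconditioner is $C\Lambda_m^4J^3$. The second is a simpler W-cycle with natural injection, and its convergence was left open.

In this paper we remove the dependence on $J$ and determine the dependence on $m$. Let $\mB$ denote one step of the second method. The following results hold uniformly in the contrast and the cut.
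\begin{enumerate}
\item If the coarsest mesh resolves the interface, the W-cycle contracts at a rate independent of $J$ (Theorem \ref{th_mg}).
\item For the reconstruction of \cite{LLYZ}, the bound $C\Lambda_m^4J^3$ improves to $\kappa(\mB A_m)\le C\Lambda_m^2$, with the same convention on $C$ (Theorems \ref{th_old} and \ref{th_main}).
\item For every patch size $H$ with $C_*mh\le H\le H_*$, a new reconstruction satisfies
\[
\kappa(\mB A_m)\le C\exp(Cm^2h/H),
\]
with $C$ independent of $m$ (Theorem \ref{th_main}). It uses the same unknowns and the same bilinear form, and needs none of the three assumptions. For $H=C_*m^2h$, both the condition number and the penalty are bounded independently of $m$.
\item This is sharp up to the constants. Every reconstruction of degree $m$ from patches of size $H$ has $H\ge cmh$ and $\kappa(A_0^{-1}A_m)\ge c\exp(cm^2h/H)$ (Theorem \ref{th_lower}). In particular, for the patch sizes recommended in \cite{LLYZ} the condition number grows at least exponentially in $m$.
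\end{enumerate}

The last two results are multivariate, energy norm counterparts of the theorem of Coppersmith and Rivlin on polynomials bounded at equispaced points \cite{CR}. The consequences of that theorem for stable approximation were drawn in \cite{PTK,APS}. Our reconstruction fits one polynomial on each aggregate of elements, in the spirit of agglomerated methods \cite{JL,CDGH}, and it fits differences instead of values. The W-cycle with natural injection was analysed for cell-centered differences by Bramble, Ewing, Pasciak and Shen \cite{BEPS}, in the framework of \cite{BPX}. That framework needs a regularity and approximation property. We do not have it, because the piecewise constant scheme is in general not consistent. We use weak approximation only, as in \cite{BPWX}, together with an inequality of Xu--Zikatanov type \cite{XZ}. We do not treat the V-cycle, which can diverge for such transfer operators \cite{W}.

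Section \ref{sec_pre} fixes the notation. Section \ref{sec_space} constructs the reconstruction, and Section \ref{sec_scheme} analyses the scheme. Section \ref{sec_prec} contains the upper bounds and the multigrid theory. The lower bound is proved in Section \ref{sec_sharp}.

\section{Problem setting and preliminaries}\label{sec_pre}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded convex polytope. Let $\Omega_0\Subset\Omega$ have a $C^2$ boundary $\Gamma$ with outer normal $n_\Gamma$, and put $\Omega_1:=\Omega\setminus\overline\Omega_0$. Both subdomains are connected. Given constants $\alpha_0,\alpha_1>0$, we seek $u=(u_0,u_1)$ with
\begin{equation}\label{eq_problem}
\begin{gathered}
-\alpha_i\Delta u_i=f\ \text{ in }\Omega_i,\qquad u_1=g\ \text{ on }\partial\Omega,\\
u_0-u_1=g_D,\qquad(\alpha_0\nabla u_0-\alpha_1\nabla u_1)\cdot n_\Gamma=g_N\quad\text{on }\Gamma .
\end{gathered}
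\end{equation}
The harmonic mean $\bar\alpha:=2\alpha_0\alpha_1/(\alpha_0+\alpha_1)$ satisfies $\min_i\alpha_i\le\bar\alpha\le2\min_i\alpha_i$.

Let $\mT_h$ be a conforming mesh of open simplices $K$, with barycenters $x_K$, diameters $h_K$ and $h:=\max h_K$. Each element contains a ball of radius $h/C_\nu$. A face $e$ has diameter $h_e$. Let $\Ti$ be the set of elements that meet $\Omega_i$. An element is \emph{cut} if $\Gamma_K:=\Gamma\cap K\ne\varnothing$. As the scheme of \cite{LLYZ} implicitly requires, the sets $\Gamma_K$ cover $\Gamma$ up to surface measure zero. Polynomials of total degree at most $m$ form the space $\mP_m$.

Unless stated otherwise, all constants depend only on $\Omega$, $\Gamma$ and $C_\nu$. In particular \emph{they do not depend on $m$}. We assume $h\le h_*$, where $h_*<\operatorname{dist}(\Gamma,\partial\Omega)$ is a small constant. We use the following standard properties of the geometry.
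\begin{itemize}
\item[(G1)] For $x\in\overline\Omega_i$ and $r\le r_*$, the set $\Omega_i\cap B(x,Cr)$ contains a ball of radius $r$. For $x\in\Gamma$ and $r\le r_*$, we have $cr^{d-1}\le|\Gamma\cap B(x,r)|\le Cr^{d-1}$.
\item[(G2)] Any $x,y\in\Omega_i$ are joined in $\Omega_i$ by a path of length at most $C|x-y|$.
\item[(G3)] The signed distance $\phi_i$ to $\Gamma$, positive in $\Omega_i$, has bounded second derivatives in a fixed neighbourhood of $\Gamma$.
\end{itemize}
We also need the trace inequality (see \cite{HH} and \cite[Section 2]{LLYZ})
\begin{equation}\label{eq_trace}
\|w\|^2_{L^2(\partial K\cup\Gamma_K)}\le C\big(h^{-1}\|w\|^2_{L^2(K)}+h\|\nabla w\|^2_{L^2(K)}\big),\qquad w\in H^1(K).
\end{equation}

Let $V_{h,i}$ be the space of piecewise constants on $\Ti$, and let $V_h:=V_{h,0}\times V_{h,1}$. Two elements are \emph{adjacent} if they share a face. A set $\mS$ of elements is \emph{connected} if its adjacency graph is connected. For a function $v$ defined at the barycenters, put
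\[
|v|_{\mS}^2:=h^{d-2}\sum_{\{K,K'\}\subset\mS\text{ adjacent}}\big(v(x_K)-v(x_{K'})\big)^2 .
\]
If $\mS$ is connected, summing along a chain gives
\begin{equation}\label{eq_chain}
h^{d-2}\big(v(x_K)-v(x_{K'})\big)^2\le\#\mS\,|v|^2_{\mS},\qquad K,K'\in\mS .
\end{equation}

\begin{lemma}\label{le_chain}
(a) The elements that meet a connected open subset of $\Omega$ form a connected set. Two elements of $\Ti$ at distance at most $Lh$ lie in a connected subset of $\Ti$ with at most $C(L)$ elements.

(b) For $v\in V_{h,i}$ there is a continuous piecewise linear function $\tilde v$ on $\Ti$ with
\[
\|\nabla\tilde v\|^2_{L^2(\Omega_i)}+h^{d-2}\sum_{K\in\Ti}\|\tilde v-v\|^2_{L^\infty(K)}\le C|v|^2_{\Ti}.
\]

(c) For $v\in V_{h,i}$ we have $h^d\sum_{K\in\Ti}v(x_K)^2\le C\big(\|v\|^2_{L^2(\Omega_i)}+h^2|v|^2_{\Ti}\big)$.
\end{lemma}

\begin{proof}
Removing the $(d-2)$-skeleton of the mesh does not disconnect an open set, which gives the first claim in (a). For the second, apply it to a thin neighbourhood of a path from (G2).

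For (b), give each vertex the value of $v$ on one element of $\Ti$ at that vertex. Then use (a), \eqref{eq_chain} and the inverse inequality for linear functions. For (c), by (G1) each $K\in\Ti$ is within $Ch$ of an element contained in $\Omega_i$, and we compare the two values by (a) and \eqref{eq_chain}. In both cases each pair of adjacent elements is used a bounded number of times.
\end{proof}

\section{Discontinuous Reconstructed Approximation}\label{sec_space}

Fix a degree $m\ge1$ and a patch size $H$ with
\begin{equation}\label{eq_H}
C_*mh\le H\le H_*,\qquad\text{and put}\quad\tau:=m^2h/H .
\end{equation}
The large constant $C_*\ge8$ and the small constant $H_*$ are fixed in the proofs below. For each $i=0,1$ the construction has two steps.

\textbf{Step I.} Choose a maximal set $Z_i\subset\{x\in\Omega_i:\operatorname{dist}(x,\partial\Omega_i)\ge H\}$ of points with mutual distances at least $H$. For $z\in Z_i$, define a cell and a slightly smaller copy of it:
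\[
\mD_z:=\{x\in\Omega_i:|x-z|<|x-z'|\ \ \forall z'\in Z_i\setminus\{z\}\},\qquad\mD_z':=z+(1-4h/H)(\mD_z-z).
\]
Assign each $K\in\Ti$ to one $z$ with $K\cap\mD_z\ne\varnothing$. The patch $\mS_z$ consists of the elements assigned to $z$. Thus the patches partition $\Ti$.

\begin{lemma}\label{le_cell}
The set $\mD_z'$ lies in $\Omega_i\cap B(z,CH)$ and is star-shaped with respect to $B(z,H/4)$. Every element that meets $\mD_z'$ belongs to $\mS_z$, and every element of $\mS_z$ is within $Ch$ of $\mD_z'$. For $x\in\mD_z'$ and $r\le H/4$, the set $\mD_z'\cap B(x,C_1r)$ contains a ball of radius $r$.
\end{lemma}

\begin{proof}
By (G1) and the choice of $Z_i$, we have $B(z,H/2)\subset\mD_z\subset B(z,CH)$. Let $y\in B(z,H/2)$ and $x\in\mD_z$. By convexity, the segment $[y,x]$ lies in $\Omega$ and in the Voronoi cell of $z$. Suppose that it meets $\Gamma$. Then $\psi(t):=\phi_i(y+t(x-y))$ has a zero in $(0,1)$, while $\psi(0)\ge H/2$ and $|\psi''|\le CH^2$. For small $H_*$ this forces $\psi'<0$ on $[0,1]$, which contradicts $\psi(1)>0$. So $\mD_z$ is star-shaped with respect to $B(z,H/2)$, and the first claim follows.

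Let $\sigma:=4h/H$ and $x':=(1-\sigma)x+\sigma z$. Then $|x-x'|\le Ch$ and $B(x',2h)=(1-\sigma)x+\sigma B(z,H/2)\subset\mD_z$. This gives the second claim. For the third, take the ball $(1-t)x+tB(z,H/4)$ with $t=4r/H$.
\end{proof}

\textbf{Step II.} Given $v\in V_{h,i}$, solve on each patch a least squares problem for the differences, and restore the values at the barycenters:
\begin{equation}\label{eq_R}
p_z\in\mathop{\arg\min}_{p\in\mP_m}|v-p|_{\mS_z},\qquad(\mR v)|_K:=v(x_K)+p_z-p_z(x_K),\quad K\in\mS_z .
\end{equation}
On $V_h$ the operator $\mR$ acts componentwise, and $U_h^m:=\mR V_h$. Since \eqref{eq_R} only uses values at barycenters, it applies to continuous functions as well.

The stability of \eqref{eq_R} rests on two polynomial inequalities. The first is of Markov type. For a polynomial $q$, let $T_nq(x):=\sup_{|y|\le1}|(y\cdot\nabla)^nq(x)|/n!$ be the size of its $n$th Taylor term at $x$.

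\begin{lemma}\label{le_markov}
For $q\in\mP_m$ and $n\ge0$,
\[
\|T_nq\|_{L^2(\mD'_z)}\le\frac{(Cm^2/H)^n}{(n!)^2}\|q\|_{L^2(\mD'_z)} .
\]
\end{lemma}

\begin{proof}
Let $n\ge1$. For $l\ge1$ the Legendre polynomial $\mathsf L_l$ satisfies $|\mathsf L_l^{(a)}(\pm1)|=\frac{(l+a)!}{2^aa!(l-a)!}\le l^{2a}/a!$ when $a\le l$. Integrating by parts $n$ times and using $\int_{-1}^1\mathsf L_l^{(2n)}\mathsf L_l=0$, we get
\[
\|\mathsf L_l^{(n)}\|^2_{L^2(-1,1)}\le\sum_{j=0}^{n-1}\frac{2l^{4n-2}}{(n+j)!(n-1-j)!}=\frac{2^{2n-1}l^{4n-2}}{(2n-1)!}.
\]
We have $\sum_{l=1}^m(l+\frac12)\le2m^2$ and $(2n-1)!\ge(n!)^2$. Legendre expansion and the Cauchy--Schwarz inequality therefore give, in one variable,
\begin{equation}\label{eq_markov1}
\|q^{(n)}\|_{L^2(-1,1)}\le\frac{(2m^2)^n}{n!}\|q\|_{L^2(-1,1)} .
\end{equation}

Cover $\mD_z'$ by a bounded number of sets $X=\mD_z'\cap B(y_0,H/8)$ with $y_0\in\mD_z'$. Choose $\xi_1,\dots,\xi_d\in B(z-y_0,H/8)$, each at distance at least $H/16$ from the span of its predecessors. In this basis, unit vectors have coordinates bounded by $C/H$. Since $X+B(z-y_0,H/8)\subset B(z,H/4)$, the open set
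\[
Y:=X+\Big\{\sum_lt_l\xi_l:0\le t_l\le1/d\Big\}
\]
satisfies $X\subset Y\subset\mD_z'$. Every line $t\mapsto x+t\xi_l$ meets $Y$ in $t$-intervals of length at least $1/d$. Applying \eqref{eq_markov1} on these intervals, one direction after another, gives
\[
\|\partial_\xi^\beta q\|_{L^2(Y)}\le\frac{(4dm^2)^{|\beta|}}{\beta!}\|q\|_{L^2(Y)} .
\]
Finally, $T_nq\le(C/H)^n\sum_{|\beta|=n}|\partial_\xi^\beta q|/\beta!$ and $\sum_{|\beta|=n}(\beta!)^{-2}\le d^{2n}/(n!)^2$.
\end{proof}

The second inequality is a version of a lemma of Madych and Nelson \cite{MN}. We include a short proof. Recall Chebyshev's bound
\begin{equation}\label{eq_cheb}
\|q\|_{L^\infty(B(y,tr))}\le(2t)^k\|q\|_{L^\infty(B(y,r))},\qquad q\in\mP_k,\quad t\ge1,
\end{equation}
and Bernstein's inequality $r|\nabla q(y)|\le k\|q\|_{L^\infty(B(y,r))}$.

\begin{lemma}\label{le_MN}
Let $k\ge1$, and let $B\subset\Omega$ be a ball of radius $120kh$. Then $\|q\|_{L^\infty(B)}\le2\cdot6^k\max_{x_K\in B}|q(x_K)|$ for all $q\in\mP_k$.
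\end{lemma}

\begin{proof}
Rescale $B$ to the unit ball and let $\|q\|_{L^\infty(B)}=1$. Put $\psi:=(1-|x|^2)^kq\in\mP_{3k}$, and let $|\psi|$ attain its maximum $F$ over $\overline B$ at $x^*$. By \eqref{eq_cheb} with $t=2$, we have $F\ge(3/16)^k$. Hence $1-|x^*|^2\ge3/16$ and $|x^*|<0.91$. Bernstein's inequality gives $|\nabla\psi|\le60kF$ for $|x|\le0.95$. Some barycenter $x_K$ is within $1/(120k)$ of $x^*$, and there $|q(x_K)|\ge|\psi(x_K)|\ge F/2$.
\end{proof}

\begin{theorem}\label{th_sample}
Under \eqref{eq_H}, every $p\in\mP_m$ satisfies
\begin{align}
\|\nabla p\|_{L^2(\mD_z')}&\le Ce^{C\tau}|p|_{\mS_z},\label{eq_s1}\\
h^d\sum_{K\in\mS_z}\|\nabla p\|^2_{L^\infty(K)}&\le Ce^{C\tau}\|\nabla p\|^2_{L^2(\mD_z')}.\label{eq_s2}
\end{align}
\end{theorem}

\begin{proof}
Let $k:=\lceil M(1+\tau)\rceil$ and $r:=120kh$, with $M\ge1$ to be chosen. Until then, constants do not depend on $M$. Since $kh\le2M(C_*^{-1}+C_*^{-2})H$, we have $r\le H/4$ once $C_*$ is large in terms of $M$.

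Fix $x\in\mD_z'$ and a ball $B\subset\mD_z'\cap B(x,C_1r)$ of radius $r$. Let $\pi$ be the Taylor polynomial of $p$ of degree $k$ at $x$. On $B(x,C_1r)$ we have
\[
|p-\pi|\le C_1r\rho(x),\qquad\rho:=\sum_{l=1}^d\sum_{n\ge k}(C_1r)^nT_n(\partial_lp).
\]
Let $\mS(x)$ be the set of elements of $\mS_z$ that meet $B(x,C_1r)$. By Lemmas \ref{le_chain} and \ref{le_cell}, the elements that meet $B$ form a connected subset of $\mS(x)$ with at most $Ck^d$ members. Fix a barycenter $x_{K_0}\in B$. Lemma \ref{le_MN} and \eqref{eq_chain} give
\[
\|\pi-p(x_{K_0})\|_{L^\infty(B)}\le C^k\big(h^{1-d/2}|p|_{\mS(x)}+r\rho(x)\big).
\]
Since $\nabla p(x)=\nabla\pi(x)$, the bound \eqref{eq_cheb} and Bernstein's inequality yield
\begin{equation}\label{eq_point}
|\nabla p(x)|\le C^k\big(h^{-d/2}|p|_{\mS(x)}+\rho(x)\big).
\end{equation}

We now take $L^2(\mD_z')$ norms in \eqref{eq_point}. A given element belongs to $\mS(x)$ only for $x$ in a set of measure at most $C(kh)^d$. So the first term contributes at most $C^k|p|_{\mS_z}$. For the second term, use Lemma \ref{le_markov}, $n!\ge(n/e)^n$, and $k\tau/n^2\le1/M$ for $n\ge k$:
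\[
\|\rho\|_{L^2(\mD'_z)}\le\sum_{n\ge k}\frac{(Ck\tau)^n}{(n!)^2}\|\nabla p\|_{L^2(\mD'_z)}\le\sum_{n\ge k}\Big(\frac CM\Big)^n\|\nabla p\|_{L^2(\mD'_z)} .
\]
For a large constant $M$, the second term thus contributes at most $\frac12\|\nabla p\|_{L^2(\mD'_z)}$. This proves \eqref{eq_s1}.

By Lemma \ref{le_cell}, each $K\in\mS_z$ is within $Ch$ of a ball $B_K\subset\mD_z'$ of radius $h$. These balls have bounded overlap. For $x\in B_K$, Taylor's formula gives $\|\partial_lp\|_{L^\infty(K)}\le\sum_{n\ge0}(Ch)^nT_n(\partial_lp)(x)$. Square this, integrate over $B_K$ and sum over $K$. Then \eqref{eq_s2} follows from Lemma \ref{le_markov} and $\sum_n(C\tau)^n/(n!)^2\le e^{C\tau}$.
\end{proof}

By \eqref{eq_s1}, $p_z$ is unique up to a constant, so $\mR$ is well defined and linear. It is injective on $V_h$, because it preserves the values at the barycenters. Since $p_z$ is an orthogonal projection of $v$,
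\begin{equation}\label{eq_proj}
|p_z|_{\mS_z}\le|v|_{\mS_z}.
\end{equation}

\section{Numerical Scheme}\label{sec_scheme}

We use the bilinear form of \cite{LLYZ}. Let $\mE_{h,i}$ be the set of faces shared by two elements of $\Ti$, together with the faces on $\partial\Omega$ if $i=1$. Consider pairs $w=(w_0,w_1)$ with $w_i$ piecewise $H^2$ on $\Ti$; gradients are taken elementwise. On an interior face, $\jump{w_i}:=w_i^+n^++w_i^-n^-$ and $\aver{\nabla w_i}:=\frac12(\nabla w_i^++\nabla w_i^-)$. On $\partial\Omega$ these are $w_1n$ and $\nabla w_1$. On $\Gamma$, put $\jump w:=(w_0-w_1)n_\Gamma$ and $\aver{\nabla w}:=\frac12(\nabla w_0+\nabla w_1)$. Define
\begin{align*}
a_{h,0}(v,w)&:=\sum_i\sum_{e\in\mE_{h,i}}\frac{\alpha_i}{h_e}\int_e\jump{v_i}\cdot\jump{w_i}+\sum_K\frac{\bar\alpha}{h_K}\int_{\Gamma_K}\jump v\cdot\jump w,\\
b_h(v,w)&:=\sum_i\sum_{e\in\mE_{h,i}}\alpha_i\int_{e\cap\overline\Omega_i}\aver{\nabla v_i}\cdot\jump{w_i}+\bar\alpha\int_\Gamma\aver{\nabla v}\cdot\jump w,\\
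a_h(v,w)&:=\sum_i\alpha_i\int_{\Omega_i}\nabla v_i\cdot\nabla w_i-b_h(v,w)-b_h(w,v)+\mu\,a_{h,0}(v,w),
\end{align*}
with a penalty $\mu\ge1$. The discrete solution $u_h\in U_h^m$ satisfies $a_h(u_h,w)=l_h(w)$ for all $w\in U_h^m$, where
\begin{align*}
l_h(w):={}&\sum_i\int_{\Omega_i}fw_i+\sum_{e\subset\partial\Omega}\alpha_1\int_eg\Big(\frac\mu{h_e}w_1-\partial_nw_1\Big)+\int_\Gamma g_N\frac{\alpha_0w_0+\alpha_1w_1}{\alpha_0+\alpha_1}\\
&+\sum_K\bar\alpha\int_{\Gamma_K}g_Dn_\Gamma\cdot\Big(\frac\mu{h_K}\jump w-\aver{\nabla w}\Big).
\end{align*}
The analysis uses the seminorms
\begin{gather*}
\gn w^2:=\sum_i\alpha_i\|\nabla w_i\|^2_{L^2(\Omega_i)},\qquad\en w^2:=a_{h,0}(w,w),\qquad N(w)^2:=\sum_i\alpha_ih^d\sum_{K\in\Ti}\|\nabla w_i\|^2_{L^\infty(K)},\\
\fn w^2:=\sum_i\sum_{e\in\mE_{h,i}}\alpha_ih_e\|\aver{\nabla w_i}\|^2_{L^2(e)}+\sum_K\bar\alpha h_K\|\aver{\nabla w}\|^2_{L^2(\Gamma_K)},
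\end{gather*}
and the norms $\dg w^2:=\gn w^2+\en w^2$ and $\tn w^2:=\dg w^2+\fn w^2$. We have $|b_h(v,w)|\le\fn v\en w$, and hence
\begin{equation}\label{eq_bound}
|a_h(v,w)|\le2\mu\tn v\,\tn w .
\end{equation}
Suppose that $w$ is piecewise polynomial and agrees with $v\in V_h$ at the barycenters. Then $|w_i-v_i|\le h\|\nabla w_i\|_{L^\infty(K)}$ on $K$. Since $|\Gamma_K|\le Ch^{d-1}$ and $\bar\alpha\le2\alpha_i$, we obtain
\begin{equation}\label{eq_N}
\gn w+\fn w+\en{w-v}\le CN(w).
\end{equation}
No inverse inequality is used here, so $C$ does not depend on $m$.

\begin{lemma}\label{le_equiv}
There is a constant $C_0\ge1$ such that, with $\Theta:=C_0e^{C_0\tau}$,
\begin{equation}\label{eq_equiv}
\en v\le\Theta\dg{\mR v},\qquad\tn{\mR v}\le\Theta\dg{\mR v},\qquad\tn{\mR v}\le\Theta\en v,\qquad v\in V_h .
\end{equation}
If $\mu\ge3\Theta^2$, then
\begin{equation}\label{eq_coer}
a_h(\mR v,\mR v)\ge\tfrac12\dg{\mR v}^2,\qquad v\in V_h .
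\end{equation}
\end{lemma}

\begin{proof}
Let $w:=\mR v$ and $E^2:=\sum_i\alpha_i\sum_{z\in Z_i}\|\nabla p_z\|^2_{L^2(\mD_z')}$. By \eqref{eq_s2}, $N(w)\le Ce^{C\tau}E$. The sets $\mD_z'$ are disjoint and $\nabla w_i=\nabla p_z$ on $\mD_z'$, so $E\le\gn w$. By \eqref{eq_s1} and \eqref{eq_proj}, also $E\le Ce^{C\tau}\en v$. Now \eqref{eq_equiv} follows from \eqref{eq_N}. Finally,
\[
a_h(w,w)\ge\dg w^2+(\mu-1)\en w^2-2\Theta\dg w\en w\ge\tfrac12\dg w^2+(\mu-1-2\Theta^2)\en w^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{th_error}
Let $\mu\ge3\Theta^2$. Suppose that the solution of \eqref{eq_problem} has $u_i\in H^{s+1}(\Omega_i)$ for an integer $1\le s\le m$, and extend each $u_i$ boundedly to $H^{s+1}(\mathbb R^d)$. Then, with $C_s$ independent of $m$,
\[
\tn{u-u_h}\le C_s\,\mu\Theta^3\,(H/m)^s\sum_i\alpha_i^{1/2}\|u_i\|_{H^{s+1}(\Omega_i)} .
\]
\end{theorem}

\begin{proof}
Elementwise integration by parts gives $a_h(u-u_h,w)=0$ for $w\in U_h^m$, as in \cite[Lemma 6]{LLYZ}. By \eqref{eq_bound} and Lemma \ref{le_equiv}, it follows that $\tn{u-u_h}\le(1+4\mu\Theta^2)\tn{u-\mR u}$.

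Let $Q_z$ be a cube of side $CH$, centered at $z$, that contains the elements of $\mS_z$. These cubes have bounded overlap. By the standard $hp$ approximation estimate \cite{BS,CDGH}, there is $q_z\in\mP_m$ such that $\psi_z:=u_i-q_z$ satisfies
\begin{equation}\label{eq_hp}
|\psi_z|_{H^k(Q_z)}\le C_s(H/m)^{s+1-k}\|u_i\|_{H^{s+1}(Q_z)},\qquad k=1,2 .
\end{equation}
Let $r_z$ be the least squares fit of $\psi_z$ in \eqref{eq_R}. On $K\in\mS_z$ we have
\[
u_i-\mR u_i=\big(\psi_z-\psi_z(x_K)\big)-\big(r_z-r_z(x_K)\big).
\]
Put $\eta_{K,i}^2:=|\psi_z|^2_{H^1(K)}+h^2|\psi_z|^2_{H^2(K)}$ and $\eta^2:=\sum_i\alpha_i\sum_K\eta_{K,i}^2$. Since $d\le3$, the Sobolev embedding gives $h^{d-2}\|\psi_z-\psi_z(x_K)\|^2_{L^\infty(K)}\le C\eta_{K,i}^2$. Together with \eqref{eq_trace}, this bounds the $\tn\cdot$ norm of the first part by $C\eta$. It also gives $|\psi_z|^2_{\mS_z}\le C\sum_{K\in\mS_z}\eta_{K,i}^2$. By \eqref{eq_proj}, Theorem \ref{th_sample} and \eqref{eq_N} with $v=0$, the second part then has norm at most $C\Theta\eta$. We conclude by \eqref{eq_hp} and $h\le H/m$.
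\end{proof}

Take $\mu=3\Theta^2$. The error bound is of order $e^{Cm}h^s$ for $H=C_*mh$, and of order $(mh)^s$ for $H=C_*m^2h$. For fixed $m$, both have the optimal rate in $h$.

\section{Preconditioning}\label{sec_prec}

We identify $v\in V_h$ with its vector of element values, and define symmetric matrices by
\[
v^TA_mv=a_h(\mR v,\mR v),\qquad v^TA_0v=a_{h,0}(v,v)=\en v^2 .
\]
The same notation is used for other reconstructions. The matrix $A_0$ is positive definite by Lemma \ref{le_chain}(a). We write $\kappa$ for the ratio of the extreme eigenvalues, and $\|v\|_X^2:=v^TXv$.

\begin{theorem}\label{th_upper}
Assume \eqref{eq_H} and $\mu\ge3\Theta^2$. Then the reconstruction \eqref{eq_R} satisfies $\kappa(A_0^{-1}A_m)\le4\mu\Theta^4$.
\end{theorem}

\begin{proof}
Lemma \ref{le_equiv} and \eqref{eq_bound} give $(2\Theta^2)^{-1}A_0\le A_m\le2\mu\Theta^2A_0$.
\end{proof}

We next consider the reconstruction $\widehat\mR$ of \cite{LLYZ}, under Assumptions 1--3 of that paper. There each $K\in\Ti$ has its own patch $\mS_K^i$ of $\mN_m$ elements, collected in at most $t_m+1$ layers around $K$. The polynomial on $K$ is a constrained least squares fit of the values on this patch. The stability constant is
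\[
\Lambda_m:=1+t_m\sqrt{\mN_m}\max_{K,i}\Lambda_{m,K,i},\qquad\Lambda_{m,K,i}^2:=\max_{0\ne p\in\mP_m}\frac{\|p\|^2_{L^2(K)}}{h_K^d\sum_{K'\in\mS_K^i}p(x_{K'})^2}.
\]
We use two properties of $w=\widehat\mR v$. The first restates the constraints, with $s_0$ the constant of \cite[Assumption 1]{LLYZ}. The second is \cite[Lemma 3]{LLYZ} applied to $v_i-v_i(x_K)$.
\begin{itemize}
\item[(P1)] For $K\in\Ti$ there is an uncut $\widehat K\in\Ti$ within distance $Cs_0h$ such that both polynomials $w_i|_K$ and $w_i|_{\widehat K}$ take the value $v_i(x_K)$ at $x_K$.
\item[(P2)] $\|w_i-v_i\|_{L^2(K)}\le C\Lambda_mh^{d/2}\max_{K'\in\mS_K^i}|v_i(x_{K'})-v_i(x_K)|$.
\end{itemize}

\begin{theorem}\label{th_old}
Let $\mu$ be large enough that \eqref{eq_coer} holds for $\widehat\mR$. Then $cA_0\le A_m\le C\mu\Lambda_m^2A_0$. Here $c$, $C$ and $h_*$ may also depend on $m$, $\mN_m$ and $s_0$, but not on $\Lambda_m$.
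\end{theorem}

\begin{proof}
By (P2), the inverse inequality, Lemma \ref{le_chain}(a) and \eqref{eq_chain}, we have $N(w)\le C\Lambda_m\en v$. The upper bound follows from \eqref{eq_N} and \eqref{eq_bound}.

For the lower bound we show that $\en v\le C\dg w$. Fix $K\in\Ti$ and $x\in K\cap\Omega_i$. Let $K'$ range over $K$ and its adjacent elements in $\Ti$. For some $L=L(s_0)$, the ball $B(x,Lh)$ contains $K$ and all the $\widehat{K'}$. Apply Lemma \ref{le_broken} of the appendix to $w_i$ on this ball, and let $\bar w$ and $E$ be as in that lemma. By (P1) and the equivalence of norms on $\mP_m$,
\[
h^{d-2}|v_i(x_{K'})-\bar w|^2\le Ch^{-2}\|w_i-\bar w\|^2_{L^2(\widehat{K'})}\le CE .
\]
Hence $h^{-1}\|\jump{v_i}\|^2_{L^2(e)}\le CE$ on the interior faces $e\in\mE_{h,i}$ of $K$, and $h^{-1}\|v_i-w_i\|^2_{L^2(\Gamma_K)}\le CE$. If $K$ has a face $e\subset\partial\Omega$, then $K$ is uncut and $h^{-1}\|v_1-w_1\|^2_{L^2(e)}\le C\|\nabla w_1\|^2_{L^2(K)}$. Multiply these bounds by $\alpha_i$ and sum over $K$ and $i$. The balls have bounded overlap and $\bar\alpha\le2\alpha_i$, so the claim follows.
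\end{proof}

It remains to approximate $A_0^{-1}$. Let $\mT_{h_1},\dots,\mT_{h_J}=\mT_h$ be obtained by regular refinement, in which each simplex is split into $2^d$ children through its edge midpoints. We assume that all levels are quasi-uniform with constant $C_\nu$, and that $h_1\le h_*$. Let $A_{0,j}$ be the matrix of $a_{h_j,0}$ on $V_{h_j}$, and write $\|\cdot\|_j:=\|\cdot\|_{A_{0,j}}$.

One convention is needed. In two dimensions, and for Kuhn meshes in three, no child has less than half the diameter of its parent. If the hierarchy lacks this property, we replace $h_K$ by $2^{J-j}h$ in the interface term of $A_{0,j}$. Thus $A_{0,J}$ equals $A_0$ in the first case, and is uniformly equivalent to it in the second.

The prolongation $P_j:V_{h_{j-1}}\to V_{h_j}$ copies, for each $i$, the value on an element to its children in $\mT_{h_j,i}$. A prolonged function jumps only across fine faces that lie in coarse faces, and these have twice the diameter. By the convention, the interface weight at most doubles as well. Therefore
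\begin{equation}\label{eq_two}
\|P_jw\|_j^2\le2\|w\|_{j-1}^2 .
\end{equation}
For any ordering of the unknowns, write $A_{0,j}=D_j+L_j+L_j^T$ with $D_j$ diagonal and $L_j$ strictly lower triangular. Put $G_j:=D_j+L_j$. The following is \cite[Algorithm 2]{LLYZ}, with the two sweeps in opposite orders so that the method is symmetric.

\medskip
\noindent\textbf{Algorithm (W-cycle).} Set $\mB_1:=A_{0,1}^{-1}$. For $j>1$, compute $\mB_jb$ as follows.
\begin{enumerate}
\item Forward sweep: $y:=G_j^{-1}b$.
\item Two coarse cycles: $r:=P_j^T(b-A_{0,j}y)$, \ $w:=\mB_{j-1}r$, \ $w:=w+\mB_{j-1}(r-A_{0,j-1}w)$.
\item Correction and backward sweep: $y:=y+P_jw$, \ $\mB_jb:=y+G_j^{-T}(b-A_{0,j}y)$.
\end{enumerate}
\medskip

Level $j$ is visited $2^{J-j}$ times and has $O(2^{-d(J-j)}\dim V_h)$ unknowns. For a fixed coarsest mesh, applying $\mB:=\mB_J$ thus costs $O(\dim V_h)$ operations.

The matrix $A=A_{0,j}$ is a weighted graph Laplacian plus a nonnegative diagonal, so it is weakly diagonally dominant. Dropping the index $j$, the Cauchy--Schwarz inequality gives $|x^TLy|\le\|x\|_D\|y\|_D$. Consequently
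\begin{equation}\label{eq_dd}
\|Lx\|_{D^{-1}},\ \|L^Tx\|_{D^{-1}}\le\|x\|_D,\qquad\|x\|_A\le\sqrt2\|x\|_D,\qquad\|Ax\|_{D^{-1}}\le\sqrt2\|x\|_A .
\end{equation}
Moreover, the diagonal entry of an unknown on side $i$ is at most $C\alpha_ih_j^{d-2}$.

The first ingredient is a stable sequence of coarse approximations. The weighted norm $\|\alpha^{1/2}v\|_{L^2(\Omega)}$ is not bounded by $C\en v$ uniformly in the contrast, as $v=(1,0)$ shows. We therefore work with gradients only.

\begin{lemma}\label{le_dec}
For $v\in V_h$ there are $v^j\in V_{h_j}$ with $v^J=v$ and
\[
\|v^j\|_j\le C\|v\|_J\quad(j\ge1),\qquad\|v^j-P_jv^{j-1}\|_{D_j}\le C\|v\|_J\quad(j\ge2).
\]
\end{lemma}

\begin{proof}
Take $\tilde v_i$ from Lemma \ref{le_chain}(b). Subtract its mean over $\Omega_i$, extend from $\Omega_i$ to $H^1(\Omega)$, and add the mean back. By Poincar\'e's inequality, the result $\psi_i$ satisfies $\|\nabla\psi_i\|_{L^2(\Omega)}\le C\|\nabla\tilde v_i\|_{L^2(\Omega_i)}$. Hence
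\begin{equation}\label{eq_psi}
\sum_i\alpha_i\Big(\|\nabla\psi_i\|^2_{L^2(\Omega)}+\frac{\|\psi_i-v_i\|^2_{L^2(\Omega_i)}}{h^2}\Big)+\frac{\bar\alpha}h\|\psi_0-\psi_1\|^2_{L^2(\Gamma)}+\frac{\alpha_1}h\|\psi_1\|^2_{L^2(\partial\Omega)}\le C\|v\|_J^2 .
\end{equation}
Let $\psi^j\in V_{h_j}$ consist of the means of $\psi_i$ over the whole elements $K\in\mT_{h_j,i}$. By Poincar\'e's inequality and \eqref{eq_trace},
\[
h_j^{-2}\|\psi_i-\psi^j_i\|^2_{L^2(K)}+h_j^{-1}\|\psi_i-\psi_i^j\|^2_{L^2(\partial K\cup\Gamma_K)}\le C\|\nabla\psi_i\|^2_{L^2(K)} .
\]
With \eqref{eq_psi} and $h_j\ge h$, this bounds $\|\psi^j\|_j$ and $\|\psi^j-P_j\psi^{j-1}\|_{D_j}$ by $C\|v\|_J$. Lemma \ref{le_chain}(c), applied to $v_i-\psi_i^J$, gives $\|v-\psi^J\|_{D_J}\le C\|v\|_J$. So we can take $v^j:=\psi^j$ for $j<J$.
\end{proof}

Because of the factor $2$ in \eqref{eq_two}, the coarse correction may reverse the sign of a prolonged function without reducing it. The second ingredient shows that such functions have large residuals, so that the smoother reduces them.

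\begin{lemma}\label{le_rough}
Let $j\ge2$ and $\zeta=P_jw$ with $w\in V_{h_{j-1}}$. Then $\|\zeta\|_j\le C_2\|A_{0,j}\zeta\|_{D_j^{-1}}$.
\end{lemma}

\begin{proof}
Let $r:=A_{0,j}\zeta$. Split the bilinear form of $A_{0,j}$ as $a'+a''$, where $a'$ collects the fine faces that lie on the boundary of an uncut coarse element.

\emph{Uncut elements.} Let $T\subset\Omega_i$ be an uncut coarse element with faces $F_0,\dots,F_d$. All fine faces in $\partial T$ belong to $\mE_{h_j,i}$, since none of them lies in $\Gamma$. Let $\delta_l$ be the value of $w_i$ on $T$ minus its value across $F_l$, the latter being zero if $F_l\subset\partial\Omega$. Put $\varphi_l:=\alpha_i\delta_l|e|/h_e$, which is the same for all fine faces $e\subset F_l$. The child at the vertex opposite to $F_l$ has one face in each $F_k$ with $k\ne l$, and its last face is inside $T$. So its entry in $r$ is $r_l=\sum_{k\ne l}\varphi_k$. Solving these equations gives $\varphi_l=d^{-1}\sum_kr_k-r_l$. Summing over $T$, we obtain
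\begin{equation}\label{eq_r1}
a'(\zeta,\zeta)\le C\|r\|^2_{D_j^{-1}} .
\end{equation}

\emph{Cut elements.} Choose $s\in\{0,1\}$ with $\alpha_s=\max_i\alpha_i$. For a cut coarse element $T$, start at a point of $\Gamma_T$ and move a distance $2h_{j-1}$ along the normal into $\Omega_s$. Call the end point $y_T$, and let $T^\sharp\subset\Omega_s$ be a coarse element whose closure contains $y_T$. Define $\hat w\in V_{h_{j-1}}$ by $\hat w:=w$ on uncut elements and
\[
\hat w_0|_T=\hat w_1|_T:=w_s|_{T^\sharp}\quad\text{on cut elements }T .
\]
Put $\hat\zeta:=P_j\hat w$. This function has no jump across $\Gamma$, so only faces between two cut coarse elements $T,T'$ contribute to $a''(\hat\zeta,\hat\zeta)$. By (G3), $\phi_s>h_{j-1}$ near the segment $[y_T,y_{T'}]$ if $h_*$ is small. By Lemma \ref{le_chain}(a), a chain of at most $C$ uncut elements of $\Omega_s$ then joins $T^\sharp$ to $(T')^\sharp$. Since $\alpha_i\le\alpha_s$,
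\begin{equation}\label{eq_r2}
a''(\hat\zeta,\hat\zeta)\le Ca'(\zeta,\zeta).
\end{equation}

We also claim that
\begin{equation}\label{eq_r3}
\|\zeta-\hat\zeta\|_{D_j}\le C\|\zeta\|_j .
\end{equation}
Let $K\in\mT_{h_j,i}$ be a child of a cut element $T$, and let $K^\sharp$ be a child of $T^\sharp$. It suffices to bound $\alpha_ih_j^{d-2}(\zeta_i|_K-\zeta_s|_{K^\sharp})^2$ by $C$ times the terms of $\|\zeta\|_j^2$ within distance $Ch_j$ of $K$. For $i=s$, this follows from Lemma \ref{le_chain}(a) and \eqref{eq_chain}. For $i\ne s$, (G1) provides a fine element $K^*$ within $Ch_j$ of $K$ such that $|\Gamma_{K^*}|\ge ch_j^{d-1}$. Go from $K$ to $K^*$ on side $i$, cross the interface in $K^*$, and go on to $K^\sharp$ on side $s$. Each step has weight at least $c\alpha_ih_j^{d-2}$, because $\alpha_i\le\bar\alpha\le\alpha_s$. This proves \eqref{eq_r3}.

By \eqref{eq_dd} and \eqref{eq_r3}, $\|\hat\zeta\|_j\le C\|\zeta\|_j$. The Cauchy--Schwarz inequality and \eqref{eq_r1}--\eqref{eq_r3} now give
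\[
\|\zeta\|_j^2=r^T(\zeta-\hat\zeta)+a'(\zeta,\hat\zeta)+a''(\zeta,\hat\zeta)\le C\|r\|_{D_j^{-1}}\|\zeta\|_j .\qedhere
\]
\end{proof}

\begin{theorem}\label{th_mg}
The matrix $\mB$ is symmetric and positive definite, and $\|I-\mB A_{0,J}\|_J\le1-c$. The constant $c>0$ depends only on $\Omega$, $\Gamma$ and $C_\nu$.
\end{theorem}

\begin{proof}
On level $j$ we write $A,D,L,G,P$ without the index. Put $\widetilde\mB:=2\mB_{j-1}-\mB_{j-1}A_{0,j-1}\mB_{j-1}$. The algorithm gives
\begin{gather}
I-\mB_jA=(I-G^{-T}A)(I-P\widetilde\mB P^TA)(I-G^{-1}A),\label{eq_E}\\
\mB_j=G^{-T}DG^{-1}+Y\widetilde\mB Y^T,\qquad Y:=(I-G^{-T}A)P .\label{eq_B}
\end{gather}

\emph{Largest eigenvalue.} Let $\gamma:=(1+2C_2^2)^{-1}$. We show by induction that $\mB_j$ is symmetric positive definite and $\lambda_{\max}(\mB_jA_{0,j})\le2-\gamma$. This is clear for $j=1$. If it holds for $j-1$, then $0<\widetilde\mB\le A_{0,j-1}^{-1}$, since $0<\lambda(2-\lambda)\le1$ on $(0,2)$. By \eqref{eq_B}, $\mB_j$ is symmetric positive definite.

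Given $v\in V_{h_j}$, put $\delta:=G^{-1}Av$ and $x:=v-\delta$. Then
\[
\|v\|_A^2=\|x\|_A^2+\|\delta\|_D^2,\qquad Ax=-L^T\delta .
\]
Let $\zeta$ be the $A$-orthogonal projection of $x$ onto the range of $P$. By \eqref{eq_two},
\[
\|P^TAx\|_{\widetilde\mB}\le\sup_{w\ne0}\frac{\zeta^TAPw}{\|w\|_{j-1}}\le\sqrt2\|\zeta\|_A .
\]
Hence \eqref{eq_E} yields
\[
2\|v\|_A^2-v^TA\mB_jAv\ge\|v\|_A^2+\|x\|_A^2-2\|\zeta\|_A^2=\|\delta\|_D^2+2\|x-\zeta\|_A^2=:\eta^2 .
\]
By Lemma \ref{le_rough} and \eqref{eq_dd},
\[
\|\zeta\|_A\le C_2\|Ax-A(x-\zeta)\|_{D^{-1}}\le C_2\big(\|\delta\|_D+\sqrt2\|x-\zeta\|_A\big)\le\sqrt2C_2\eta .
\]
Therefore $\|v\|_A^2=\|\delta\|_D^2+\|x-\zeta\|_A^2+\|\zeta\|_A^2\le\eta^2/\gamma$, and the induction is complete.

\emph{Smallest eigenvalue.} If $v=y+Yw$, then \eqref{eq_B} and the Cauchy--Schwarz inequality give
\[
\|v\|^2_{\mB_j^{-1}}\le\|G^Ty\|^2_{D^{-1}}+\|w\|^2_{\widetilde\mB^{-1}},\qquad\text{where }G^Ty=Av-L(v-Pw).
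\]
The identity $\frac1{\lambda(2-\lambda)}=\frac1{2\lambda}+\frac1{2(2-\lambda)}$ and the first part show that $\widetilde\mB^{-1}\le\frac12\mB_{j-1}^{-1}+\frac1{2\gamma}A_{0,j-1}$. So, for all $v\in V_{h_j}$ and $w\in V_{h_{j-1}}$,
\[
\|v\|^2_{\mB_j^{-1}}\le4\|v\|_j^2+2\|v-P_jw\|^2_{D_j}+\frac1{2\gamma}\|w\|^2_{j-1}+\frac12\|w\|^2_{\mB_{j-1}^{-1}} .
\]
Now let $v\in V_h$, and apply this to the pairs $(v^j,v^{j-1})$ from Lemma \ref{le_dec}. The numbers $\beta_j:=\|v^j\|^2_{\mB_j^{-1}}$ satisfy $\beta_1\le C\|v\|_J^2$ and $\beta_j\le C\|v\|_J^2+\frac12\beta_{j-1}$. Hence $\beta_J\le2C\|v\|_J^2$, and the spectrum of $\mB A_{0,J}$ lies in $[(2C)^{-1},2-\gamma]$.
\end{proof}

Theorem \ref{th_mg} implies $cA_0^{-1}\le\mB\le CA_0^{-1}$. Combining this with Theorems \ref{th_upper} and \ref{th_old} gives the main result.

\begin{theorem}\label{th_main}
Let $\mB$ be one W-cycle on a hierarchy with $h_1\le h_*$.

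(a) For every $m\ge1$ and $C_*mh\le H\le H_*$, the reconstruction \eqref{eq_R} with $\mu=3\Theta^2$ satisfies
\[
\kappa(\mB A_m)\le C\exp(Cm^2h/H).
\]
In particular, if $H=C_*m^2h\le H_*$, then $\mu$ is a constant and $\kappa(\mB A_m)\le C$. The constants depend only on $\Omega$, $\Gamma$ and $C_\nu$.

(b) In the setting of Theorem \ref{th_old}, the reconstruction of \cite{LLYZ} satisfies $\kappa(\mB A_m)\le C\mu\Lambda_m^2$, with $C$ independent of $J$.
\end{theorem}

\section{Sharpness}\label{sec_sharp}

Let $R$ be a linear map from $V_h$ to pairs of piecewise polynomials, and let $h\le H\le\operatorname{diam}\Omega$. We call $R$ a \emph{reconstruction of degree $m$ and radius $H$} if the following holds for all $K\in\Ti$ and $p\in\mP_m$:
\[
v_i(x_{K'})=p(x_{K'})\ \text{ for all }K'\in\Ti\text{ with }|x_{K'}-x_K|\le H\quad\Longrightarrow\quad(Rv)_i|_K=p .
\]
The operator \eqref{eq_R} has radius $CH$. So the next theorem matches Theorem \ref{th_main}(a).

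\begin{theorem}\label{th_lower}
Let $R$ be a reconstruction of degree $m$ and radius $H$. Then $H\ge c_1mh$. If $A_m$ is positive definite and \eqref{eq_coer} holds for $R$, then
\[
\kappa(A_0^{-1}A_m)\ge c\exp(cm^2h/H),
\]
where $c$ is independent of $R$, $\mu$, $\alpha_0$ and $\alpha_1$.
\end{theorem}

\begin{proof}
Take $v=0$ in the definition. It shows that no nonzero $p\in\mP_m$ vanishes at all barycenters within $H$ of $x_K$. Hence $m^d/d!\le\dim\mP_m\le C(H/h)^d$, which is the first claim.

Let $\tau:=m^2h/H\le m/c_1$ and $k:=\lfloor c_2\tau\rfloor$, where $c_2\le c_1/3$ is a small constant. Since $\kappa\ge1$, we may assume $k\ge k_0$, where the large constant $k_0$ is chosen after $c_2$. Note that $m\ge3k$.

\emph{Smallest eigenvalue.} Let $b$ be the product of affine functions defining the facets of $\Omega$. For large $k_0$ we have $b\in\mP_m$. Let $v_i(x_K):=b(x_K)$ on both sides. Then $Rv=(b,b)$ has no jumps, so $v^TA_mv\le C(\alpha_0+\alpha_1)$. By Lemma \ref{le_chain}(b) and Poincar\'e's inequality,
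\[
\inf_{t\in\mathbb R}\|b-t\|_{L^2(\Omega_i)}\le Ch+C|v_i|_{\Ti}.
\]
The left side is a positive constant. For small $h_*$ it follows that $\en v^2\ge c(\alpha_0+\alpha_1)$. Thus $\lambda_{\min}(A_0^{-1}A_m)\le C$.

\emph{A polynomial that is small at the barycenters.} Place the origin at a vertex of $\Omega$. Choose a linear function $\ell$ with $|\nabla\ell|=1$ and $\ell(x)\ge c|x|$ on $\Omega$. Put $\omega_t:=\{x\in\Omega:\ell(x)<t\}$. For $t$ below a constant $t_0$, these sets lie in $\Omega_1$ and are dilates of one another. For $t\ge h$, the set $\omega_t$ contains at most $C(t/h)^d$ barycenters.

Let $n:=\lfloor m/(3k)\rfloor\ge m/(6k)$ and $\delta:=3H/n^2$. Since $c_2\tau/2\le k\le c_2\tau$,
\[
13c_2kh\le\delta\le108c_2kh\le108(c_2/c_1)^2H .
\]
So $h\le\delta\le\min(H,t_0)$ for small $c_2$ and large $k_0$. Define the Fej\'er polynomial $F$ of degree $n-1$ by
\[
F(3H\sin^2\theta)=\frac{\sin^2n\theta}{n^2\sin^2\theta}.
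\]
It satisfies $0\le F(t)\le\delta/t$ on $(0,3H]$, and $F\ge4/\pi^2>1/3$ on $[0,\delta]$.

The set $\omega_\delta$ contains a cube of side $c\delta$. If $q\in\mP_k$ and $\|q\|^2_{L^2(\omega_\delta)}=\delta^d$, then Legendre expansion gives $|q|\le C(k+1)^d$ on this cube. By \eqref{eq_cheb}, there is $C_3\ge1$, depending only on $\Omega$, with
\[
|q(x)|\le(C_3\ell(x)/\delta)^k,\qquad x\in\Omega\setminus\omega_\delta .
\]
Let $M:=18C_3$. The set $\omega_{M\delta}$ contains at most $C(Mc_2k)^d$ barycenters, which is less than $\dim\mP_k$ for small $c_2$. So we can choose $q$, normalized as above, to vanish at all of them. Put
\[
p:=q\,\big(3F(\ell)\big)^{2k}.
\]
Its degree is at most $2kn\le m$, and $\|p\|^2_{L^2(\omega_\delta)}\ge\delta^d$. It vanishes at the barycenters in $\omega_{M\delta}$. At points of $\Omega$ with $M\delta\le\ell\le3H$,
\[
|p|\le(9C_3\delta/\ell)^k=2^{-k}(M\delta/\ell)^k .
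\]

\emph{Largest eigenvalue.} Let $v_0:=0$. Let $v_1(x_K):=p(x_K)$ if $\ell(x_K)\le3H$, and $v_1(x_K):=0$ otherwise. Summing over dyadic shells in $\ell$ and using $2k>d$, we get
\[
\en v^2\le C\alpha_1h^{d-2}\sum_Kv_1(x_K)^2\le C\alpha_1h^{d-2}4^{-k}(\delta/h)^d .
\]
Since $\delta+h+H\le3H$, we have $(Rv)_1=p$ on every element that meets $\omega_\delta$. By \eqref{eq_coer}, $h\le\delta$ and the scaled Friedrichs inequality on $\omega_\delta$,
\[
v^TA_mv\ge c\alpha_1\big(\|\nabla p\|^2_{L^2(\omega_\delta)}+\delta^{-1}\|p\|^2_{L^2(\partial\omega_\delta\cap\partial\Omega)}\big)\ge c\alpha_1\delta^{d-2}.
\]
Hence $\lambda_{\max}(A_0^{-1}A_m)\ge c4^k(h/\delta)^2\ge c4^kk^{-2}\ge c2^k$, which proves the theorem.
\end{proof}

A bound independent of $m$ therefore requires $H\ge cm^2h$. This also shows that the restriction $m^2h\le C$ in the last part of Theorem \ref{th_main}(a) cannot be dropped.

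\begin{corollary}
Whenever the reconstruction of \cite{LLYZ} is well defined and \eqref{eq_coer} holds, it satisfies $\kappa(A_0^{-1}A_m)\ge c\exp(cm^2\mN_m^{-1/d})$. In particular, $\kappa(A_0^{-1}A_m)\ge ce^{cm}$ if $\mN_m\le2\dim\mP_m$.
\end{corollary}

\begin{proof}
The patch $\mS_K^i$ lies in the first $t+1$ layers around $K$, where the first $t$ layers contain fewer than $\mN_m$ elements of $\Ti$. These $t$ layers cover $\Omega\cap B(x_K,cth)$, so (G1) gives $t\le C\mN_m^{1/d}$. The fit reproduces $\mP_m$, and hence $\widehat\mR$ has radius at most $C\mN_m^{1/d}h$. Now apply Theorem \ref{th_lower}.
\end{proof}

The patch sizes recommended in the appendix of \cite{LLYZ} satisfy $\mN_m\le2\dim\mP_m$. The corollary is consistent with the rapid growth in $m$ reported there. For instance, their Table 1 gives condition numbers of about $8$, $39$, $244$ and $459$ for $m=1,\dots,4$ at $h=1/80$.

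\section{Conclusions}

The quality of the piecewise constant preconditioner is governed by the number $m^2h/H$. The best attainable condition number is exponential in it, and a least squares fit of differences attains this order. The W-cycle with natural injection replaces the exact inverse of the lowest-order matrix at the cost of a constant factor. Robustness in the degree has a price: the patches must have size of order $m^2h$, and our error bound then carries a factor $m^s$. We have not optimized the constants, and we have not tested the new reconstruction numerically.

\appendix
\section{}

The following broken Poincar\'e inequality, used in Theorem \ref{th_old}, involves gradients on the physical subdomain only.

\begin{lemma}\label{le_broken}
Let $L\ge1$, let $h$ be small in terms of $L$, and let $x\in\Omega_i$. Put $B:=B(x,Lh)$ and $B^*:=B(x,7Lh)$. For a piecewise polynomial $w$ on $\Ti$, let
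\[
E:=\|\nabla w\|^2_{L^2(B^*\cap\Omega_i)}+h^{-1}\sum_{e\in\mE_{h,i}}\|\jump w\|^2_{L^2(e\cap B^*)} .
\]
Then there is a number $\bar w$ with
\[
h^{-2}\|w-\bar w\|^2_{L^2(B\cap\Omega_i)}+h^{-1}\|w-\bar w\|^2_{L^2(B\cap\Gamma)}\le C(L)E .
\]
\end{lemma}

\begin{proof}
Constants may depend on $L$. Almost every segment $(y,y+b)\subset B^*\cap\Omega_i$ of a given direction crosses at most $C$ faces. Along such a segment,
\begin{equation}\label{eq_line}
|w(y+b)-w(y)|^2\le C\Big(h\int_{(y,y+b)}|\nabla w|^2+\sum_{\text{crossings}}|\jump w|^2\Big).
\end{equation}
For fixed $b$, the integral of the right side over all such $y$ is at most $Ch^2E$. Integrating also over $b$ gives $\|w-\bar w\|^2_{L^2(X)}\le Ch^2E$ for every convex set $X\subset B^*\cap\Omega_i$ with $|X|\ge ch^d$. Here $\bar w$ is the mean of $w$ over $X$.

Let $B':=B(x,2Lh)$. If $B'$ misses $\Gamma$, take $X=B'\cap\Omega$. Otherwise, let $n$ be the normal into $\Omega_i$ at a point of $\Gamma\cap B'$, and put $b:=5Lhn$. By (G3), for small $h$ the ball $X:=B'+b$ lies in $\Omega_i$, and so do the segments $(y,y+b)$ with $y\in B'\cap\overline\Omega_i$. Hence \eqref{eq_line} gives $\|w-\bar w\|^2_{L^2(B'\cap\Omega_i)}\le Ch^2E$.

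Finally, the map $(y,t)\mapsto y+tn$ from $(B\cap\Gamma)\times(0,h)$ to $B'\cap\Omega_i$ is injective, with Jacobian at least $1/2$. Integrating \eqref{eq_line} with $b=tn$ over this set gives the bound on $B\cap\Gamma$.
\end{proof}

\end{document}
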